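\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title{A short proof of Rayleigh's conjecture for clamped plates in dimensions four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rayleigh's conjecture says that a ball has the lowest clamped-plate eigenvalue among sets of given volume. Dai, Sun and Zhang, and independently Suragan, recently proved it in dimensions four and five by a sharp comparison with the first Dirichlet eigenvalue. Both proofs rest on extensive coefficient certificates for an inequality between Bessel functions. We give a proof that can be checked with a pocket calculator. A first-order differential equation shows that the correction term in the comparison has Taylor coefficients of one sign, so that two coefficients and one value control the whole series. A substitution removes the remaining cancellation, and the inequality reduces to a comparison of three linear functions. One cutoff disposes of the nodal and critical sets.
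\end{abstract}

\section{Introduction}

The conjecture that the circular plate has the gravest tone among clamped plates of equal area goes back to Rayleigh's treatise of 1877 \cite{Rayleigh}. This paper gives a short proof of its analogue in dimensions four and five, together with the stronger spectral comparison from which that analogue follows.

Let $\Omega\subset\R^n$ be open, with $0<|\Omega|<\infty$. Its first membrane and plate eigenvalues are
\[
 \lambda_1(\Omega)=\inf_{0\ne v\in H^1_0(\Omega)}
 \frac{\int_\Omega|\nabla v|^2\dd x}{\int_\Omega v^2\dd x},\qquad
 \Gamma_1(\Omega)=\inf_{0\ne u\in H^2_0(\Omega)}
 \frac{\int_\Omega(\Delta u)^2\dd x}{\int_\Omega u^2\dd x}.
\]
All functions are real. We denote by $B_\rho$ the centred ball of radius $\rho$, by $\omega_n$ the volume of $B_1$, and by $B_\Omega$ the centred ball of volume $|\Omega|$. Put $\nu=n/2-1$. Let $q=j_{\nu,1}$ be the first positive zero of the Bessel function $J_\nu$, and let $R$ be the first positive zero of $J_\nu I_{\nu+1}+J_{\nu+1}I_\nu$. Then $\lambda_1(B_1)=q^2$ and $\Gamma_1(B_1)=R^4$ \cite{AB}.

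The classical approach is by rearrangement. Szeg\H{o} \cite{Szego} treated plates whose ground state has one sign. Talenti \cite{Talenti} allowed sign changes by passing to a problem on two balls. That reduction led to the proofs of Nadirashvili \cite{Nadirashvili} for $n=2$ and of Ashbaugh and Benguria \cite{AB} for $n=2,3$; Bucur and Laugesen \cite{BL} have since simplified the planar case. For $n\ge4$ the two-ball problem gives a constant that is not sharp, as Ashbaugh and Laugesen showed \cite{AL}.

The following theorem is due to Dai, Sun and Zhang \cite{DSZ} and to Suragan \cite{Suragan}. We state it in the form given in \cite{DSZ}.

\begin{theorem}\label{thm:main}
Suppose that $n\in\{4,5\}$. For every open $\Omega\subset\R^n$ with $0<|\Omega|<\infty$,
\begin{equation}\label{eq:main}
 \Gamma_1(\Omega)\ge\frac{R^4}{q^4}\lambda_1(\Omega)^2
 \ge R^4\Big(\frac{\omega_n}{|\Omega|}\Big)^{4/n}=\Gamma_1(B_\Omega).
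\end{equation}
Every ball gives equality in the first inequality. If $\Gamma_1(\Omega)=\Gamma_1(B_\Omega)$, then $|\Omega\triangle B|=0$ for some ball $B$ of volume $|\Omega|$. Among sets with locally Lipschitz boundary, $\Gamma_1(\Omega)=\Gamma_1(B_\Omega)$ holds exactly for balls.
\end{theorem}

We follow the strategy of \cite{DSZ,Suragan}. Set $\alpha=q^2/R^2$. To each $u\in C_c^\infty(\Omega)$ one assigns a function $F$, homogeneous of degree one in $(|u|,|\nabla u|)$, and proves that
\begin{equation}\label{eq:comparison}
 \int_\Omega\big(|\nabla F|^2-\alpha F^2\big)\dd x
 \le\int_\Omega\big((\Delta u)^2-u^2\big)\dd x.
\end{equation}
After a divergence is added, the difference of the integrands becomes a quadratic form. As reported in \cite{Suragan,DSZb}, a transformation and a correction of this type were introduced by Tang and Zhang \cite{TZ} for planar buckling. Our $F$ and our divergence term are those of \cite{DSZ,Suragan}, written in the manner of a classical field of extremals. From the same two papers we take the variable $y=1-r^2/R^2$ and the fact that the ball profiles have nonnegative Taylor coefficients in $y$.

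The difficulty is to show that the quadratic form is nonnegative. In \cite{DSZ} this takes thirty-nine coefficient inequalities, obtained from sixteen-digit interval recurrences, and rational majorants for the infinite remainders. In \cite{Suragan} it takes coefficient tables for four auxiliary series, reaching degree fifteen, followed by rational majorants and Bernstein expansions. We replace these computations by two observations.

First, the correction term is governed by an entire function $N(y)$ that solves a linear equation of first order. A termwise comparison in this equation shows that \emph{all} Taylor coefficients of $N$ are nonnegative (Lemma~\ref{lem:N}). The explicit value $N(1)$ then bounds the entire remainder after the first two nonzero terms. One-signed expansions of a correction term, there about the centre of the ball, are also used for buckling in \cite{DSZb}.

Second, if $f$ and $g$ are the plate and membrane profiles in the variable $y$, then $2g-f'$ is close to a multiple of $y^2$. In terms of this difference, the radial coefficient of the form has an expression, \eqref{eq:A} below, from which the boundary cancellation has disappeared.

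The numerical input that remains is three classical constants in each dimension and a table of twenty numbers derived from them. The passage from the pointwise inequality to \eqref{eq:comparison} is also shorter, since it needs no nodal measure and no Lipschitz extension of the divergence fields. We make no claim for $n\ge6$; inequality \eqref{eq:comparison} is known to fail for this $F$ when $n=6$ \cite{DSZ,Suragan}.

Section~\ref{sec:local} constructs $F$ and reduces the pointwise comparison to Proposition~\ref{prop:signs}, a statement about the ball alone. Section~\ref{sec:positivity} proves that proposition. Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

\section{The ball profiles and the pointwise comparison}\label{sec:local}

From now on $n\in\{4,5\}$ and $m=n-1$. The properties of Bessel functions that we use are their power series, their recurrence and differentiation formulas, and the interlacing of their zeros \cite[Chapter~10]{DLMF}.

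\subsection{The profiles and the correction coefficients}

The function $J_\nu I_{\nu+1}+J_{\nu+1}I_\nu$ is positive on $(0,q]$ and negative at $j_{\nu+1,1}$. Hence
\begin{equation}\label{eq:order}
 q<R<j_{\nu+1,1},\qquad J_\nu(R)<0.
\end{equation}
The radial plate and membrane modes of $B_R$ are
\[
 U(r)=\frac12\Big(\frac Rr\Big)^{\nu}
 \Big(\frac{I_\nu(r)}{I_\nu(R)}-\frac{J_\nu(r)}{J_\nu(R)}\Big),\qquad
 \phi(r)=\frac Rq\Big(\frac Rr\Big)^{\nu}\frac{J_\nu(qr/R)}{J_{\nu+1}(q)}.
\]
In this section a prime is a derivative in $r$, and $\Delta a=a''+ma'/r$ for a function $a(r)$. Put $p=-U'$, $w=\Delta U$ and $Z=RI_{\nu+1}(R)/I_\nu(R)$. Then $\Delta w=U$, $\Delta\phi=-\alpha\phi$, and
\begin{equation}\label{eq:boundary}
 U(R)=U'(R)=\phi(R)=0,\qquad U''(R)=-\phi'(R)=1,\qquad w'(R)=Z/R.
\end{equation}
With the notation $\{a,b\}=a'b-ab'$, define
\begin{equation}\label{eq:defs}
\begin{gathered}
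 \Theta=U'U''-Uw'-\phi\phi',\qquad
 \Lambda=\frac{r^2}m\big(\{\phi,\phi'\}+\{U,w'\}+\{U'',U'\}\big),\\
 \beta=\Theta+\frac mr\Lambda,\qquad D=Up'+p^2,\qquad
 W=U\phi'+p\phi,\qquad C=U\Lambda'+2p\Lambda.
\end{gathered}
\end{equation}
The functions $\beta$ and $\Lambda$ will be the coefficients of the divergence term.

\begin{lemma}\label{lem:radial}
On $(0,R)$ we have
\begin{align}
 \Theta'+\frac mr\Theta&=U''^2+\frac m{r^2}p^2-U^2-\phi'^2+\alpha\phi^2,\label{eq:r1}\\
 \Lambda'+\frac{m-2}r\Lambda&=\Theta-\frac2rp^2,\label{eq:r2}\\
 \frac m{r^2}\Lambda&=\Theta'+2\big(\phi'^2+U'w'-U''^2\big).\label{eq:r3}
\end{align}
\end{lemma}

\begin{proof}
Write $\delta=\partial_r+m/r$, and note that $\Delta(a')=(\Delta a)'+ma'/r^2$. Identity \eqref{eq:r3} is obtained by differentiating $\Theta$. Identity \eqref{eq:r1} follows from
\[
 \delta(U'U'')=U''^2+U'w'+mp^2/r^2,\quad
 \delta(Uw')=U'w'+U^2,\quad \delta(\phi\phi')=\phi'^2-\alpha\phi^2.
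\]
Since $\delta\{a,b\}=b\Delta a-a\Delta b$, we also have
\[
\begin{gathered}
 \delta\{\phi,\phi'\}=-\frac m{r^2}\phi\phi',\qquad
 \delta\{U,w'\}=ww'-UU'-\frac m{r^2}Uw',\\
 \delta\{U'',U'\}=U'w''-U''w'+\frac m{r^2}\Big(U'U''-\frac2rp^2\Big).
\end{gathered}
\]
Here $U'w''-U''w'=U'\Delta w-w'\Delta U=UU'-ww'$. Adding the three formulas gives $\delta(\Lambda/r^2)=(\Theta-2p^2/r)/r^2$, which is \eqref{eq:r2}.
\end{proof}

The next proposition contains everything that depends on the dimension. It is proved in Section~\ref{sec:positivity}.

\begin{proposition}\label{prop:signs}
Let $y=1-r^2/R^2$.
\begin{enumerate}
\item[(i)] The quotients $U/y^2$, $p/(ry)$, $\phi/y$ and $D/y^2$ are smooth and positive on $[0,R]$. The quotients $\Lambda/(r^2y^3)$ and $\beta/(ry^2)$ are smooth on $[0,R]$, and the latter is positive at $r=R$.
\item[(ii)] On $(0,R)$ we have $\Lambda\le0$, $C\le0$, $D>|W|$, and
\begin{equation}\label{eq:det}
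 mC^2<4(D^2-W^2)\big(p^2+(m-1)\Lambda\big).
\end{equation}
\item[(iii)] The number $\chi=\alpha\phi(0)^2-U(0)^2$ is positive.
\end{enumerate}
\end{proposition}

\subsection{The comparison function and the Hessian identity}

By part (i), the plane curve $(U/y,p/y)$, $0\le r\le R$, avoids the origin and runs from the positive horizontal axis to the positive vertical axis. Its polar angle has positive derivative on $[0,R]$, because the Wronskian of its components is $D/y^2$. Thus $(s,r)\mapsto s(U/y,p/y)$ is a diffeomorphism from $(0,\infty)\times[0,R]$ onto the closed first quadrant without the origin. Define
\[
 \Phi(sU/y,\,sp/y)=s\phi/y,\qquad \Phi(0,0)=0.
\]
Away from the origin, $\Phi$ is positive, homogeneous of degree one, and $C^1$ up to the axes. Its gradient is therefore bounded, and $\Phi$ is Lipschitz.

For $u\in C_c^\infty(\Omega)$ set
\[
 P=|\nabla u|,\qquad F=\Phi(|u|,P),\qquad
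 L=|\nabla^2u|^2-u^2-|\nabla F|^2+\alpha F^2,
\]
where $|\nabla^2u|$ is the Frobenius norm of the Hessian. The function $F$ is Lipschitz, is supported in the support of $u$, and is positive where $u\ne0$. In particular $F\in H^1_0(\Omega)$ and $L$ is bounded.

On the open set $O=\{u>0,\ P>0\}$ there are unique smooth functions $t>0$ and $r\in(0,R)$ such that
\[
 u=tU(r),\qquad P=tp(r),\qquad F=t\phi(r).
\]
In words, at each point $u$ agrees to first order with a multiple of a translate of $U$, and $F$ is the same multiple of the same translate of $\phi$. On $O$ put
\[
 e=\frac{\nabla u}P,\qquad V=e\diver e-(e\cdot\nabla)e,\qquad
 \mathbf J=t^2\big(\beta(r)e+\Lambda(r)V\big).
\]

\begin{proposition}\label{prop:pointwise}
We have $L+\diver\mathbf J\ge0$ on $O$.
\end{proposition}

\begin{proof}
Put $k=(\nabla r+e)/U$, and write $k=\mu e+k^\perp$ with $k^\perp\perp e$. Differentiating $u=tU$ gives $\nabla t=tpk$. Hence, for any function $a(r)$ and any integer $l$,
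\begin{equation}\label{eq:chain}
 \nabla(t^la)=t^l\big((Ua'+lpa)k-a'e\big).
\end{equation}
In particular,
\[
 \nabla P=t(U''e+Dk),\qquad \nabla F=t(Wk-\phi'e),\qquad
 (e\cdot\nabla)e=\frac{(\nabla P)^\perp}P=\frac Dpk^\perp.
\]
Let $H$ be the restriction of $\nabla e$ to $e^\perp$, the second fundamental form of the level set of $u$. Write $H=S-r^{-1}\mathrm{Id}$ and $\theta=\operatorname{tr}S$. Then
\[
 \diver e=\theta-\frac mr,\qquad |H|^2=|S|^2-\frac{2\theta}r+\frac m{r^2},\qquad
 \diver V=(\diver e)^2-|H|^2.
\]
The Hessian of $u$ maps $e$ to $\nabla P$ and has tangential block $PH$. Using this and \eqref{eq:chain}, we find
\begin{align*}
 t^{-2}L={}&(U''+D\mu)^2-(W\mu-\phi')^2+(2D^2-W^2)|k^\perp|^2+p^2|H|^2-U^2+\alpha\phi^2,\\
 t^{-2}\diver\mathbf J={}&(U\beta'+2p\beta)\mu-\beta'
 +(\beta+C\mu-\Lambda')\Big(\theta-\frac mr\Big)-\frac{CD}p|k^\perp|^2\\
 &+\Lambda\Big(\theta^2-|S|^2-\frac{2(m-1)}r\theta+\frac{m(m-1)}{r^2}\Big).
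\end{align*}
Add these expressions and insert $\beta=\Theta+m\Lambda/r$. The constant term vanishes by \eqref{eq:r1}, and the term linear in $\theta$ vanishes by \eqref{eq:r2}. The coefficient of the term linear in $\mu$ is
\[
 2(U''D+\phi'W+p\Theta)+U\Big(\Theta'-\frac m{r^2}\Lambda\Big).
\]
It vanishes by \eqref{eq:r3}, because $U''D+\phi'W+p\Theta=U(\phi'^2+U'w'-U''^2)$. What remains is
\begin{align*}
 t^{-2}(L+\diver\mathbf J)={}&(D^2-W^2)\mu^2+C\mu\theta+\Lambda\theta^2+(p^2-\Lambda)|S|^2\\
 &+\Big(2D^2-W^2-\frac{CD}p\Big)|k^\perp|^2.
\end{align*}
The last term is nonnegative by Proposition~\ref{prop:signs}(ii). Since $|S|^2\ge\theta^2/m$ and $\Lambda\le0$, the other terms add up to at least
\[
 (D^2-W^2)\mu^2+C\mu\theta+\frac{p^2+(m-1)\Lambda}m\,\theta^2,
\]
and this is nonnegative by \eqref{eq:det}.
\end{proof}

\section{Positivity of the quadratic form}\label{sec:positivity}

In this section $y=1-r^2/R^2\in[0,1]$ and $\xi=1-y$. A prime now denotes a derivative in $y$. For an entire function such as $f$, we write $f_j$ for the coefficient of $y^j$ in its Taylor series. Put
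\[
 \gamma=n/2,\qquad c=R^2/4,\qquad c_0=q^2/4.
\]

\subsection{The profiles in the boundary variable}

The functions $U$, $\phi$ and $\Lambda/r^2$ are even and entire in $r$. We may therefore define entire functions $f,g,N$ of $y$ by
\[
 U=\frac{R^2}8f,\qquad \phi=\frac R2g,\qquad \Lambda=-\frac{r^2}{16}N.
\]
Since $\partial_r=-(2r/R^2)\partial_y$, we have $\Delta=c^{-1}(\xi\partial_y^2-\gamma\partial_y)$ and
\begin{equation}\label{eq:dictionary}
 p=\frac r4f',\quad U_{rr}=\frac\xi2f''-\frac14f',\quad
 \phi_r=-\frac rRg',\quad w_r=\frac r{R^2}\big((\gamma+1)f''-\xi f'''\big).
\end{equation}
Let $a_j=f^{(j)}(0)$ and $b_j=g^{(j)}(0)$. By \eqref{eq:boundary},
\[
 a_0=a_1=b_0=0,\qquad a_2=2,\qquad a_3=n+2-Z,\qquad b_1=1,
\]
and the equations $\Delta^2U=U$ and $\Delta\phi=-\alpha\phi$ become
\begin{equation}\label{eq:rec}
\begin{aligned}
 a_{j+4}&=2(j+\gamma+1)a_{j+3}-(j+\gamma)(j+\gamma+1)a_{j+2}+c^2a_j,\\
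 b_{j+2}&=(j+\gamma)b_{j+1}-c_0b_j.
\end{aligned}
\end{equation}
We use the following values, each accurate to within $10^{-8}$:
\[
\begin{array}{c|ccc}
 n&c_0&c&Z\\ \hline
 4&3.67049266&5.31509942&3.21889098\\
 5&5.04768214&6.93705396&3.50155148
\end{array}
\]
These are standard constants, and they agree with the much finer enclosures in \cite{DSZ,Suragan}. The first column comes from the tabulated zeros $j_{1,1}$ and $j_{3/2,1}$. The second can be checked by noting that $c$ is the zero of
\[
 \sum_{k\ge0}\frac{(-s^2)^k}{k!\,(\gamma)_k(\gamma+1)_{2k}},
\]
which is decreasing for $0<s<7$; here $(\cdot)_k$ is the rising factorial. This series is obtained by integrating the series of $rJ_\nu I_\nu$ \cite[\S5.41]{Watson}, since $\partial_r\big(r(J_\nu I_{\nu+1}+J_{\nu+1}I_\nu)\big)=2rJ_\nu I_\nu$. The third column follows from the series of $I_\nu$ and $I_{\nu+1}$.

Four steps of each recurrence in \eqref{eq:rec} magnify the errors by a factor less than $4000$. They yield the following table, accurate to within $10^{-4}$.
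\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
 n&a_3&a_4&a_5&a_6&a_7\\ \hline
 4&2.7811&4.6867&4.1199&3.9667&2.5701\\
 5&3.4984&6.9891&7.8017&9.0828&7.5214\\[4pt]
 n&b_2&b_3&b_4&b_5&b_6\\ \hline
 4&2&2.3295&1.9770&1.3348&0.7520\\
 5&2.5&3.7023&4.0412&3.5386&2.6022
\end{array}
\end{equation}
About the later derivatives we need only the following inequalities.

\begin{lemma}\label{lem:coeff}
We have $a_j>0$ for $j\ge2$ and $b_j>0$ for $j\ge1$. Moreover,
\[
 a_{j+1}\le a_j\quad(j\ge6),\qquad 2b_j\le a_{j+1}\quad(j\ge5).
\]
\end{lemma}

\begin{proof}
The differentiation formulas give $a_j=\cJ_j+(-1)^j\cI_j$, where
\[
 \cJ_j=-\Big(\frac R2\Big)^{j-2}\frac{J_{\nu+j}(R)}{J_\nu(R)},\quad
 \cI_j=\Big(\frac R2\Big)^{j-2}\frac{I_{\nu+j}(R)}{I_\nu(R)},\quad
 b_j=\Big(\frac q2\Big)^{j-1}\frac{J_{\nu+j}(q)}{J_{\nu+1}(q)}.
\]
By \eqref{eq:order}, these three sequences are positive for $j\ge1$. The Bessel recurrences read
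\[
 (j+\gamma)\cJ_{j+1}=c\cJ_j+\cJ_{j+2},\qquad
 (j+\gamma)\cI_{j+1}=c\cI_j-\cI_{j+2},
\]
so that
\begin{equation}\label{eq:ratio1}
 \frac{\cI_{j+1}}{\cI_j}<\frac c{j+\gamma}<\frac{\cJ_{j+1}}{\cJ_j}\qquad(j\ge1).
\end{equation}
Thus $\cI_j/\cJ_j$ decreases from $\cI_1/\cJ_1=1$, and $a_j>0$ for $j\ge2$. Starting from $\cI_0=1/c$ and $\cI_1=Z/(2c)$, we get $\cI_4<0.40$ for $n=4$ and $\cI_4<0.50$ for $n=5$. In both cases $\cI_4<a_4/11$. Hence $0.9\cJ_j\le a_j\le1.1\cJ_j$ for all $j\ge4$.

The ratios $\rho_j=\cJ_{j+1}/\cJ_j$ tend to zero and satisfy $\rho_j=c/(j+\gamma-\rho_{j+1})$. The same holds for $b_{j+1}/b_j$ with $c_0$ in place of $c$. Since $c_0<c<5+\gamma$, downward induction gives
\begin{equation}\label{eq:ratio2}
 \frac{\cJ_{j+1}}{\cJ_j}\le\frac c{j+\gamma-1}<1,\qquad
 \frac{b_{j+1}}{b_j}\le\frac{c_0}{j+\gamma-1}<1\qquad(j\ge6).
\end{equation}
For $j\ge7$ it follows that $a_{j+1}/a_j\le\frac{11}9\cdot\frac c{6+\gamma}<1$. Next, $c/c_0>9/7$, so \eqref{eq:ratio1} and \eqref{eq:ratio2} show that $2b_j/\cJ_{j+1}$ decreases for $j\ge6$. At $j=6$ it is less than $2b_6/a_7<0.9$. Hence $2b_j\le a_{j+1}$ for $j\ge6$. The inequalities $a_7\le a_6$ and $2b_5\le a_6$ are read from \eqref{eq:table}.
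\end{proof}

Summing the Taylor series, with $0<a_j\le a_7$ for $j\ge8$ and $b_j>0$ for $j\ge7$, we obtain
\begin{equation}\label{eq:centre}
\begin{array}{llll}
 n=4:&1.699<f(1)<1.6993,& f'(1)<4.381,& g(1)>2.4827,\\
 n=5:&1.953<f(1)<1.9537,& f'(1)<5.328,& g(1)>3.0685.
\end{array}
\end{equation}
Now introduce
\[
 z=2g-f',\qquad z_j=\frac{2b_j-a_{j+1}}{j!}.
\]
Then $z_0=z_1=0$, $z_2=(Z-2)/2$, and $-a_7/j!\le z_j\le0$ for $j\ge7$. To four decimals, the intermediate coefficients are
\begin{equation}\label{eq:z}
\begin{array}{c|rrrrr}
 n&z_2&z_3&z_4&z_5&z_6\\ \hline
 4&0.6094&-0.0046&-0.0069&-0.0108&-0.0015\\
 5&0.7508&0.0692&0.0117&-0.0167&-0.0032
\end{array}
\end{equation}

\subsection{The sign of the correction series}

By \eqref{eq:dictionary}, we have $\Theta-2p^2/r=rG/16$, where
\begin{equation}\label{eq:G}
 G=(4g^2-f'^2)'+\big[2yf'f''-f'^2-2f(yf'')'\big]-2f(\gamma f''-f''').
\end{equation}
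Equation \eqref{eq:r2} therefore reads $2\xi N'-mN=G$, that is,
\begin{equation}\label{eq:Nrec}
 2(j+1)N_{j+1}=(2j+m)N_j+G_j.
\end{equation}
The definition of $\Lambda$ also gives the two end values. At $r=R$ we use \eqref{eq:boundary}. At $r=0$ we use $n\phi_{rr}=-\alpha\phi$ and $nw_{rr}=U$. The result is
\begin{equation}\label{eq:Nends}
 N(0)=0,\qquad mN(1)=f'(1)^2-\frac{16}n\chi,\qquad
 \chi=c_0g(1)^2-\frac{c^2}4f(1)^2.
\end{equation}

\begin{lemma}\label{lem:N}
We have $N_0=N_1=N_2=0$ and $N_j\ge0$ for every $j$. With $N_*=\sum_{j\ge5}N_j$,
\[
\begin{array}{lllll}
 n=4:&0.812<N_3<0.813,&1.346<N_4<1.347,&N_*<1.29,&\chi>2.22,\\
 n=5:&1.001<N_3<1.002,&2.035<N_4<2.036,&N_*<2.79,&\chi>1.6.
\end{array}
\]
\end{lemma}

\begin{proof}
For $i\ge2$ put
\[
 \tau_i=\gamma-\frac{a_{i+1}}{a_i},\qquad
 \varepsilon_i=i(i-1)\tau_i-\frac{i(i-2)}2.
\]
We expand \eqref{eq:G} and symmetrize over the pairs $i,l\ge2$ with $i+l=j+2$. The last term gives $f_if_l$ the weight $-i(i-1)\tau_i-l(l-1)\tau_l$. The square bracket gives it the weight
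\[
 (j-1)il-i(i-1)^2-l(l-1)^2=-\big(j+\tfrac12\big)(i-l)^2+\frac{i(i-2)+l(l-2)}2.
\]
Consequently
\begin{equation}\label{eq:Gj}
 G_j=(j+1)\big(z(2g+f')\big)_{j+1}
 -\sum_{i+l=j+2}f_if_l\Big(\big(j+\tfrac12\big)(i-l)^2+\varepsilon_i+\varepsilon_l\Big).
\end{equation}

We claim that $G_j\le0$ for $j\ge5$. Table \eqref{eq:table} and Lemma~\ref{lem:coeff} give $\tau_2>0$, $\tau_3>1/4$, and $\tau_i\ge1$ for $i\ge4$. Thus $\varepsilon_2,\varepsilon_3>0$ and $\varepsilon_i\ge i^2/2$ for $i\ge4$. They also give the coefficientwise inequalities
\[
 z\le\tfrac23y^2+\tfrac18f,\qquad 0\le2g+f'\le\tfrac52f'.
\]
Hence the first term of \eqref{eq:Gj} is at most
\begin{equation}\label{eq:positivepart}
 \tfrac53j(j+1)f_j+\tfrac5{32}(j+1)(j+2)\sum_{i+l=j+2}f_if_l.
\end{equation}
Let $j\ge5$. Either $i,l\ge4$, or one of them is at least $j-1$. Therefore
\[
 \varepsilon_i+\varepsilon_l\ge\min\Big\{\frac{(j+2)^2}4,\frac{(j-1)^2}2\Big\}
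 \ge\tfrac5{32}(j+1)(j+2),
\]
which absorbs the sum in \eqref{eq:positivepart}. The terms containing $(i-l)^2$ for the pairs $(2,j)$ and $(j,2)$ add up to $(2j+1)(j-2)^2f_j$, which absorbs $\frac53j(j+1)f_j$. This proves the claim.

If $N_j<0$ for some $j\ge5$, then \eqref{eq:Nrec} and $m\ge2$ give $N_j\ge N_{j+1}\ge N_{j+2}\ge\cdots$. This is impossible, because the coefficients of an entire function tend to zero. So $N_j\ge0$ for $j\ge5$.

For the first coefficients put $\sigma=Z-2$. By \eqref{eq:rec}, $a_3=n-\sigma$, $a_4=(n+2)(n-2\sigma)/2$ and $6z_3=(n+2)\sigma-2c_0$. Formula \eqref{eq:Gj} then gives
\[
 G_0=G_1=0,\qquad G_2=4\sigma,\qquad 3G_3=4n+(10n+6)\sigma-2\sigma^2-16c_0.
\]
By \eqref{eq:Nrec}, $N_1=N_2=0$, $N_3=2\sigma/3$ and $8N_4=(m+6)N_3+G_3$. These are the stated values. Finally, \eqref{eq:centre} and \eqref{eq:Nends} give the bounds for $\chi$, and hence $N(1)<3.44$ for $n=4$ and $N(1)<5.82$ for $n=5$. The bounds for $N_*=N(1)-N_3-N_4$ follow.
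\end{proof}

\subsection{Three linear bounds}

Put
\[
 h=\frac f{y^2},\qquad \kappa=\frac{h'}h,\qquad \zeta=\frac z{y^2},\qquad
 X=2-y^2\kappa',\qquad Y=\frac{\kappa\zeta-\zeta'}h.
\]
The series $h$ has positive coefficients, with $h(0)=1$ and $\kappa(0)=f_3$. We have $f'^2-ff''=y^2h^2X$ and $f'z-fz'=y^4h^2Y$. Using \eqref{eq:dictionary} and $2g=f'+z$, we obtain
\begin{equation}\label{eq:DW}
 D=\frac{R^2}{16}y^2h^2\Big(\xi X+y+\frac{y^2\kappa}2\Big),\qquad
 W=\frac{R^2}{16}y^2h^2\sqrt\xi\,(X+y^2Y).
\end{equation}
The three quantities in \eqref{eq:det} can thus be written as
\[
 D^2-W^2=\frac{R^4}{256}y^6h^4\cA,\qquad
 p^2+(m-1)\Lambda=\frac{r^2}{16}y^2\cE,\qquad
 C=-\frac{R^2r}{64}y^4h\,\cC,
\]
where
\begin{align}
 \cA&=\xi X(y\kappa'+\kappa-2Y)+\Big(1+\frac{y\kappa}2\Big)^2-\xi y^2Y^2,\label{eq:A}\\
 \cE&=\frac{f'^2-(m-1)N}{y^2},\label{eq:E}\\
 \cC&=\frac{2\xi f'N-f(\xi N)'}{y^4h}
 =\sum_{j\ge3}N_jy^{j-3}\big(y+(4-j)\xi+2\xi y\kappa\big).\label{eq:C}
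\end{align}
Inequality \eqref{eq:det} is equivalent to $m\cC^2<4h^2\cA\cE$.

\begin{lemma}\label{lem:elementary}
On $[0,1]$ we have
\[
 f_3\le\kappa\le\tfrac34,\qquad 0<\kappa'<2,\qquad
 2Y-\kappa\le\tfrac14,\qquad |Y|\le\tfrac12.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:centre}, the number $h'(1)=f'(1)-2f(1)$ is less than $0.983$ for $n=4$ and less than $1.422$ for $n=5$. We bound the terms of $h'$ of degree at least two by their total at $y=1$ times $y^2$, and we truncate $h''$. This gives
\[
\begin{array}{lll}
 n=4:&h'\le0.47+0.40y+0.13y^2,& h''\ge0.39+0.20y+0.06y^2,\\
 n=5:&h'\le0.59+0.59y+0.26y^2,& h''\ge0.58+0.39y+0.15y^2.
\end{array}
\]
With $\kappa_0=3n/20$, it follows that $h''>\kappa_0h'$ on $[0,1]$. Also $h'(1)<\kappa_0h(1)$. So $\kappa_0h-h'$ is decreasing and positive, which means that $\kappa<\kappa_0\le3/4$. Then $\kappa'=h''/h-\kappa^2>\kappa(\kappa_0-\kappa)>0$, and so $\kappa\ge f_3$. Since every $a_j$ is less than $10$,
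\[
 \kappa'\le h''(1)\le10\sum_{j\ge4}\frac{(j-2)(j-3)}{j!}<2.
\]

By \eqref{eq:z} and the bound $|z_j|\le a_7/j!$ for $j\ge7$, we have $\sum_{j\ge4}(j-2)|z_j|<1/10$. Hence
\[
 |\zeta'-z_3|\le\frac y{10},\qquad |\zeta-z_2-z_3y|\le\frac y{20}.
\]
In both dimensions $f_3-2z_3-\frac1{10}>0.34$. As $h\ge1+f_3y$, this gives $2\zeta-h\le Z-3-0.34y$. Therefore
\[
 h(2Y-\kappa)=\kappa(2\zeta-h)-2\zeta'
 \le\tfrac34(Z-3)-2z_3+(0.2-0.34f_3)y.
\]
The right side is less than $0.22$ for $n=4$ and less than $0.245$ for $n=5$. Since $h\ge1$, we conclude that $2Y-\kappa\le1/4$, and hence $Y\le1/2$. Finally $\zeta>0$, so $Y\ge-|\zeta'|>-1/2$.
\end{proof}

\begin{lemma}\label{lem:linear}
On $[0,1]$ we have
\[
 \frac4m\cA\ge\frac12+y,\qquad \cE\ge4+3.9y,\qquad 0<\cC\le(1.4+2y)h.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:elementary} gives $0<X\le2$. Since $\xi y\le1/4$, formula \eqref{eq:A} yields
\[
 \cA\ge-\frac\xi2+1+\kappa y-\frac y{16}\ge\frac12+\Big(f_3+\frac7{16}\Big)y.
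\]
The first bound follows, because $f_3>0.46$ for $n=4$ and $f_3>0.58$ for $n=5$.

By Lemma~\ref{lem:N}, $N\le N_3y^3+N_4y^4+N_*y^5$. Truncating $f'/y$ and inserting both bounds in \eqref{eq:E}, we get
\[
\begin{array}{lll}
 n=4:&f'/y\ge2+1.39y+0.78y^2+0.17y^3,&\cE\ge4+3.9y+2.3y^2+0.2y^3,\\
 n=5:&f'/y\ge2+1.74y+1.16y^2+0.32y^3,&\cE\ge4+3.9y+y^2(1.5-3.1y+2.4y^2).
\end{array}
\]
The last quadratic has negative discriminant, so the second bound holds.

We turn to \eqref{eq:C}. For $j\ge5$ we have $(j-4)\xi y^{j-5}\le1-y^{j-4}\le1$, and also $y+(4-j)\xi+2\xi y\kappa\le1$. Thus the factor multiplying $N_j$ lies between $-y^2$ and $y^2$. This is where the signs of the $N_j$ are used. Together with $0\le\kappa\le3/4$, they give
\[
 N_3+(N_4-N_*)y^2\le\cC\le N_3\big(1+\tfrac32\xi y\big)+N_4y^2\big(1+\tfrac32\xi\big)+N_*y^2.
\]
The left side is positive by Lemma~\ref{lem:N}. For the right side that lemma gives the following bounds, which we list beside truncations of $h$:
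\[
\begin{array}{lll}
 n=4:&\cC\le0.82+1.22y+3.44y^2-2.02y^3,& h\ge1+0.46y,\\
 n=5:&\cC\le1.01+1.51y+6.38y^2-3.05y^3,& h\ge1+0.58y+0.29y^2.
\end{array}
\]
Subtracting, and using $1\ge y$ in the constant term, we find
\[
 (1.4+2y)h-\cC\ge
 \begin{cases}
 y(2-2.52y+2.02y^2),&n=4,\\
 y(1.69-4.82y+3.63y^2),&n=5.
 \end{cases}
\]
Both quadratics have negative discriminant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:signs}]
The quotients $U/y^2$, $p/(ry)$ and $\phi/y$ are smooth and positive by Lemma~\ref{lem:coeff}. So is $D/y^2$, by \eqref{eq:DW} and $X>0$. Lemma~\ref{lem:N} shows that $\Lambda/(r^2y^3)$ is smooth and negative. Moreover,
\[
 \frac{16\beta}r=G+2f'^2-mN=4Zy^2+O(y^3)
\]
is an entire function of $y$. This proves (i). Part (iii) is contained in Lemma~\ref{lem:N}. By Lemma~\ref{lem:linear}, $D>|W|$ and $C<0$ on $(0,R)$, and
\[
 \frac4m\cA\cE-\frac{\cC^2}{h^2}
 \ge(0.5+y)(4+3.9y)-(1.4+2y)^2=0.04+0.35y-0.1y^2>0.
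\]
This is \eqref{eq:det}, and (ii) is proved.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Integration across the nodal and critical sets}

\begin{proposition}\label{prop:integral}
Inequality \eqref{eq:comparison} holds for every $u\in C_c^\infty(\Omega)$.
\end{proposition}

\begin{proof}
Let $K$ denote constants that depend only on $u$ and $n$. On $O$ put $s=ty$, where $y=1-r^2/R^2$. By Proposition~\ref{prop:signs}(i), $u$ is comparable to $sy$ and $P$ is comparable to $sr$. In particular $s\le K$. The same proposition gives $|\Lambda|\le Kr^2y^3$ and $|\beta|\le Kry^2$. It also gives $\beta\ge-Kry^3$, because $\beta>0$ near $r=R$. Since $|V|\le K/P$, we obtain
\[
 |t^2\Lambda V|\le Ksry,\qquad -Ksry\le t^2\beta\le Ksr.
\]
Hence
\begin{equation}\label{eq:flux}
 |\mathbf J|\le KP,\qquad \mathbf J\cdot\nabla u\ge-Ku\qquad\text{on }O.
\end{equation}
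Choose a smooth nondecreasing function $\eta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The function $\psi_\epsilon=\eta(u/\epsilon)\eta(P/\epsilon)$ belongs to $C_c^\infty(O)$. Proposition~\ref{prop:pointwise}, the bounds \eqref{eq:flux} and $|\nabla P|\le K$ give
\[
 \int_O\psi_\epsilon L\dd x\ge\int_O\mathbf J\cdot\nabla\psi_\epsilon\dd x
 \ge-K\big|\{0<u<2\epsilon\}\big|-K\big|\{0<P<2\epsilon\}\big|.
\]
Both measures tend to zero with $\epsilon$, so $\int_OL\dd x\ge0$. Replacing $u$ by $-u$ leaves $L$ unchanged and gives the same inequality on $\{u<0,\ P>0\}$.

The set $\{u=0,\ P>0\}$ is a hypersurface and has measure zero. On $\{P=0\}$ we have $F=|u|\phi(0)/U(0)$. The gradient of a Lipschitz function vanishes almost everywhere on its zero set. Hence $\nabla^2u=0$ and $\nabla F=0$ almost everywhere on $\{P=0\}$, and there $L=\chi u^2/U(0)^2\ge0$.

Thus $\int_\Omega L\dd x\ge0$. Two integrations by parts give $\int_\Omega|\nabla^2u|^2\dd x=\int_\Omega(\Delta u)^2\dd x$, and \eqref{eq:comparison} follows.
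\end{proof}

\subsection{Scaling and the equality cases}

We use the Faber--Krahn inequality in the quantitative form of Brasco, De Philippis and Velichkov \cite{BDV}. There is $\sigma_n>0$ such that every open set of finite positive measure satisfies
\begin{equation}\label{eq:FK}
 |\Omega|^{2/n}\lambda_1(\Omega)-\omega_n^{2/n}q^2
 \ge\sigma_n\Big(\inf_{x\in\R^n}\frac{|\Omega\triangle(x+B_\Omega)|}{|\Omega|}\Big)^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the inequalities.}
Take a nonzero $u\in C_c^\infty(\Omega)$, and define $\rho>0$ by $\int(\Delta u)^2\dd x=\rho^4\int u^2\dd x$. For the function $u(\cdot/\rho)$ on $\rho\Omega$, the right side of \eqref{eq:comparison} is zero. The corresponding $F$ is a nonzero element of $H^1_0(\rho\Omega)$. Therefore
\[
 \rho^{-2}\lambda_1(\Omega)=\lambda_1(\rho\Omega)\le\alpha,
 \qquad\text{that is,}\qquad \rho^4\ge\frac{R^4}{q^4}\lambda_1(\Omega)^2.
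\]
Since $C_c^\infty(\Omega)$ is dense in $H^2_0(\Omega)$, the first inequality in \eqref{eq:main} follows. The second follows from \eqref{eq:FK}. The values $\lambda_1(B_1)=q^2$ and $\Gamma_1(B_1)=R^4$ show that every ball gives equality throughout.

\smallskip\noindent\emph{Step 2: equality.}
If $\Gamma_1(\Omega)=\Gamma_1(B_\Omega)$, then the left side of \eqref{eq:FK} is zero, and so is the infimum on the right. The function $x\mapsto|\Omega\triangle(x+B_\Omega)|$ is continuous and tends to $2|\Omega|$ at infinity. The infimum is therefore attained, and $|\Omega\triangle B|=0$ for an open ball $B$ of volume $|\Omega|$. Because $\Omega$ is open, this forces $\Omega\subset B$.

Suppose in addition that $\partial\Omega$ is locally Lipschitz. As $\Omega$ is dense in $B$, any point of $B\setminus\Omega$ would lie on $\partial\Omega$. A small exterior cone at that point would then be a subset of $B\setminus\Omega$ of positive measure, which is impossible. Hence $\Omega=B$.
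\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~S. Ashbaugh and R.~D. Benguria, On Rayleigh's conjecture for the clamped plate and its generalization to three dimensions, \emph{Duke Math. J.} \textbf{78} (1995), 1--17.

\bibitem{AL} M.~S. Ashbaugh and R.~S. Laugesen, Fundamental tones and buckling loads of clamped plates, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) \textbf{23} (1996), 383--402.

\bibitem{BDV} L. Brasco, G. De Philippis and B. Velichkov, Faber--Krahn inequalities in sharp quantitative form, \emph{Duke Math. J.} \textbf{164} (2015), 1777--1831.

\bibitem{BL} D. Bucur and R.~S. Laugesen, Rayleigh's conjecture for vibrating plates: simpler planar proof and nonlinear extensions, arXiv:2610.29840 (2026).

\bibitem{DSZ} G. Dai, Y. Sun and Y. Zhang, Rayleigh's conjecture for clamped plates in dimensions four and five, arXiv:2611.29957 (2026).

\bibitem{DSZb} G. Dai, Y. Sun and Y. Zhang, The P\'olya--Szeg\H{o} buckling conjecture in dimensions two through forty-seven, arXiv:2611.15243 (2026).

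\bibitem{Nadirashvili} N.~S. Nadirashvili, Rayleigh's conjecture on the principal frequency of the clamped plate, \emph{Arch. Rational Mech. Anal.} \textbf{129} (1995), 1--10.

\bibitem{DLMF} F.~W.~J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Rayleigh} Lord Rayleigh, \emph{The Theory of Sound}, Vol.~I, Macmillan, London, 1877.

\bibitem{Suragan} D. Suragan, Rayleigh's conjecture in dimensions four and five, arXiv:2611.11250 (2026).

\bibitem{Szego} G. Szeg\H{o}, On membranes and plates, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{36} (1950), 210--216.

\bibitem{Talenti} G. Talenti, On the first eigenvalue of the clamped plate, \emph{Ann. Mat. Pura Appl.} (4) \textbf{129} (1981), 265--280.

\bibitem{TZ} Tang and Zhang, Proof of the planar P\'olya--Szeg\H{o} buckling conjecture, unpublished preprint (2026), as cited in \cite{Suragan,DSZb}.

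\bibitem{Watson} G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
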